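\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Almost sure formation of a permanent core in a network of chaotic units\\
with variable connection strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the globally coupled map with Hebbian weights in which Ito and Kaneko numerically found a core group and a peripheral group. For any network size $N$, core size $3\le K<N$, coupling $0<c<1/2$ and plasticity $0<\delta<1$, we construct a chaotic unit for which this separation can be proved. From uniform weights and almost every initial state, exactly $K$ units become a permanent core. Connections leaving the other units decay exponentially, while those leaving the core never stop changing, and no two units synchronize. For small $c$ and $\delta$, the unit can be a uniformly small perturbation of any transitive interval map, such as $4x(1-x)$. Another equally small perturbation prevents the separation.
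\end{abstract}

\maketitle

Networks whose connections evolve together with their nodes now serve as models in many fields \cite{reviews}. A basic question is whether this interplay alone can give identical units different roles. A standard example is due to Ito and Kaneko \cite{IK}. In their simulations of 100 desynchronized logistic maps, about 14 units became a core that drove the rest and received almost nothing in return, although the weights kept changing. They expected similar behavior for any chaotic map, and later examined the feedback behind it \cite{IK2}. Variants with delays and other couplings have also been explored \cite{variants}. To our knowledge, the evidence for the core has remained numerical, and a finite run cannot tell a permanent structure from a long transient. The closest theorems concern networks that settle down. Botella-Soler and Glendinning proved that a randomly rewired network of logistic maps freezes with one input per unit \cite{BG}, and reinforcement models of social networks break into small stable groups \cite{SP}. In this Letter we prove that the equations of Ref.~\cite{IK}, with suitably constructed chaotic units, form a permanent and active core of any prescribed size.

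The model has $N$ units $x^i_n\in[0,1]$ and weights $w^{ij}_n$ from unit $j$ to unit $i$. They obey
\begin{gather}
x^i_{n+1}=f(y^i_n),\qquad y^i_n=(1-c)x^i_n+c\,h^i_n, \label{unit}\\
w^{ij}_{n+1}\propto\bigl[1+\delta(1-2|x^i_n-x^j_n|)\bigr]w^{ij}_n, \label{weight}
\end{gather}
where $h^i_n=\sum_jw^{ij}_nx^j_n$ and $\sum_jw^{ij}_n=1$. We put $s=1/(N-1)$ and start, as in Ref.~\cite{IK}, from $w^{ii}_0=0$ and $w^{ij}_0=s$.

For a set $C$ of $K$ units, put $t=1/(K-1)$. The ideal network with core $C$ has weight $t$ between core units, $1/K$ from core units to the others, and $0$ elsewhere. Let $\Delta_C$ be the largest deviation of any $w^{ij}$ from it. We write $\langle\cdot\rangle_n$ for the average over the first $n$ steps. We call $f$ \emph{expanding} if it is continuous and piecewise smooth with $|f'|\ge2$. We call a continuous map $f_0$ of $[0,1]$ \emph{chaotic} if it is topologically transitive on a nondegenerate closed invariant interval $J$, and the orbits of a dense set of points enter $J$. This includes $4x(1-x)$ and every logistic map that is transitive on its core interval.

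We treat two settings. In setting (A), $0<c<1/2$ and $0<\delta<1$ are arbitrary. In setting (B), a chaotic map $f_0$ and an ergodic invariant probability $\mu$ on $J$ are given, and $c,\delta>0$ lie below thresholds that depend on $f_0$, $\mu$ and the numbers $N,K,\epsilon$ below.

\emph{Theorem.} Let $3\le K<N$ and $0<\epsilon<1/(2N)$. In each setting there are an expanding map $f$ and a constant $\rho>0$ such that, for Lebesgue almost every $x_0$, some set $C$ of exactly $K$ units has the following properties.

(i) For all $i$, all $p\notin C$ and all large $n$, $w^{ip}_n\le e^{-\rho n}$.

(ii) The times with $\Delta_C>\epsilon$ have upper density at most $\epsilon$.

(iii) For $j\in C$ and $i\ne j$, $\liminf_n\langle|w^{ij}_{m+1}-w^{ij}_m|\rangle_n\ge\rho$.

(iv) For all $i\ne j$, $\liminf_n\langle|x^i-x^j|\rangle_n\ge\rho$. Also, $\partial x_n/\partial x_0$ stretches every vector by at least $2^n$.

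(v) In setting (B), $\max|f-f_0|\le\epsilon$, and every limit of the empirical distribution of $x_n$ is within Kantorovich distance $\epsilon$ of $\mu^{\otimes N}$.

In each setting there is also an expanding map for which almost every orbit satisfies (iv) and (v) but forms no core. For this map, the times with $\max_{i\ne j}|w^{ij}-s|>\epsilon$ have upper density at most $\epsilon$.

Setting (A) contains the values $N=100$, $K=14$, $c=0.12$ and $\delta=0.1$ of Ref.~\cite{IK}, and Table~\ref{tab} compares the networks. The range of $K$ is optimal: a core of one unit would have no input, and the weights within a core of two would tend to $1$.

\begin{table}[b]
\caption{Connections from core to core (CC), core to periphery (CP), and so on. Density is the fraction of weights above $s$. The proved values hold whenever $\Delta_C\le\epsilon$, for $K\le N-2$ and small $\epsilon$. The last column quotes the logistic map simulation of Ref.~\cite{IK}.}
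\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
Group & Ideal weight & Proved density & Ref.~\cite{IK}\\
\hline
CC & $1/(K-1)$ & 1 & 0.6625\\
CP & $1/K$ & 1 & 0.5893\\
PC & 0 & 0 & 0.0015\\
PP & 0 & 0 & 0.0336
\end{tabular}
\end{ruledtabular}
\end{table}

We begin with the usual exponential solution of a multiplicative rule \cite{mult}. With $\kappa=2\delta/(1+\delta)$ and $L_0=0$, Eq.~(\ref{weight}) becomes
\begin{gather}
w^{ij}=e^{L^{ij}}\Big/\sum_{k\ne i}e^{L^{ik}},\nonumber\\
L^{ij}_{n+1}=L^{ij}_n+\log(1-\kappa|x^i_n-x^j_n|). \label{L}
\end{gather}
Since $L^{ij}=L^{ji}$, there is one variable for each unordered pair, which we call a link. The probability vector $\pi^i\propto\sum_{j\ne i}e^{L^{ij}}$ satisfies
\begin{equation}
\pi^iw^{ij}=\pi^jw^{ji}. \label{balance}
\end{equation}
The proof has four steps. We find a mean velocity of $L$ that favors a core, build a random unit with this velocity, replace that unit by a deterministic map, and combine the estimates.

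First, we choose the velocity. Let $u_0=(t-1/K)/3$. Let $\chi(w)$ be $0$ for $w\le1/K+u_0$, $1$ for $w\ge t-u_0$, and linear in between. Define
\begin{equation}
\lambda^j=t\sum_k\chi(w^{jk}).
\end{equation}
At most $K-1$ inputs of a unit exceed $1/K$. Hence $0\le\lambda^j\le1$, with $\lambda^j=1$ exactly when $K-1$ inputs are at least $t-u_0$. Thus $\lambda^j$ measures how much the inputs of $j$ resemble those of a core unit. We take
\begin{align}
r^{ij}&=\Psi(w^{ij},\lambda^j)+\Psi(w^{ji},\lambda^i),\label{r}\\
\Psi(w,\lambda)&=-(w-t)_+-\alpha(1-\lambda)(w-s)_+\nonumber\\
&\quad+\Gamma\lambda(1-w/\theta)_++\gamma(\lambda-w),\label{Psi}
\end{align}
where $(x)_+=\max(x,0)$, $\alpha=t^2u_0/(8K)$ and $\Gamma=24N^2$. The positive constants $\theta\le s$ and $\gamma$ will be small, and in particular $2N\Gamma\theta+4\gamma\le2\alpha$. For a function $U(L)$ we write $\dot U=\sum_{i<j}r^{ij}\,\partial U/\partial L^{ij}$.

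We use smooth upper and lower bounds for the links,
\begin{equation}
U^+=\log\sum_{i<j}e^{L^{ij}},\quad
U^-=-\frac1\beta\log\sum_{i<j}e^{-\beta L^{ij}},
\end{equation}
with $\beta\ge2$ large, and also their arithmetic mean $U^0$. Each gradient is a probability distribution on the links. In particular,
\begin{equation}
\dot U^+=2\sum_{i\ne j}\pi^iw^{ij}\Psi(w^{ij},\lambda^j), \label{top}
\end{equation}
to which the third term of Eq.~(\ref{Psi}) contributes at most $2N\Gamma\theta$. If $L^{ij}$ exceeds the smallest link by $l$, then $w^{ij}\le se^l$ and $\partial U^-/\partial L^{ij}\le e^{-\beta l}$. Therefore
\begin{equation}
(w^{ij}-s)_+\,\partial U^-/\partial L^{ij}\le le^{-(\beta-1)l}\le1/\beta. \label{bottom}
\end{equation}

Let $\mathcal N$ be the set of networks in which some $K$ units each send a weight of at least $\theta/2$ to every other unit. We look for a function that decreases outside $\mathcal N$. Put
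\begin{equation}
\mathcal E=\sum_{i\ne j}\pi^iw^{ij}(1-\lambda^j)(w^{ij}-s)_+ .
\end{equation}
This is continuous on the compact set of pairs $(\pi,w)$ obeying Eq.~(\ref{balance}), with zero entries allowed. Suppose $\mathcal E=0$. If $\pi^i>0$ and $w^{ij}>s$ for some pair, then $\lambda^j=1$ and $\pi^j>0$. The same argument applies to the $K-1$ strong inputs of $j$, so $K$ units have $\lambda=1$. If there is no such pair, each row with $\pi^i>0$ is uniform. Then all $\pi^j$ are positive and all weights equal $s$. By compactness there is $c_1\in(0,1)$, depending only on $N$ and $K$, such that $\mathcal E<c_1$ implies that all weights are at least $s/2$ or that $K$ units have $\lambda\ge1/2$.

Put $b=\alpha c_1/6$ and
\begin{equation}
H=U^+-U^-+b(U^+-U^0)\ge0 .
\end{equation}
Equations (\ref{top}) and (\ref{bottom}) give
\[
\dot H\le-2\alpha\mathcal E-b\dot U^0+4N\Gamma\theta+6\gamma+2N^2/\beta .
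\]
Since $\Psi\ge-3$, we always have $\dot U^0\ge-6$. Outside $\mathcal N$, either $\mathcal E\ge c_1$, or a unit with $\lambda\ge1/2$ sends a weight below $\theta/2$. In the second case one link gains at least $\Gamma/4$ from the third term of $\Psi$, so $\dot U^0\ge-6+\Gamma/(2N^2)=6$. In both cases $-2\alpha\mathcal E-b\dot U^0\le-6b$. We now fix $\theta$ and $\gamma$ so small that, for all large $\beta$,
\begin{equation}
\dot H\le-3b\quad\text{outside }\mathcal N. \label{global}
\end{equation}

We also need a function that increases once a core is present. Fix a set $C$ of $K$ units, let $j$ run over $C$ and $p$ over its complement, and define
\begin{gather}
Y_C=-\log\sum_{j,p}\sum_{i\ne j,p}e^{L^{ip}-L^{ij}},\nonumber\\
G_p=\log\sum_je^{L^{pj}}-\frac1K\sum_jL^{pj}.
\end{gather}
Let $G_0$ be $U^+-U^-$ computed from the links within $C$. Then $G_0,G_p\ge0$ and $w^{ip}\le e^{-Y_C}$. For the moment we evaluate $r$ with all $w^{ip}$ set to zero and the rows renormalized. This changes $r$ by $O(e^{-Y_C})$. For these weights put
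\[
u^i=\max_{j\ne i}|w^{ij}-t|\ \ (i\in C),\quad u'=\sum_{p,j}(w^{pj}-1/K)^2,
\]
and $u=\max_iu^i$. Equations (\ref{balance}), (\ref{top}) and (\ref{bottom}) hold within $C$, with $t$ in place of $s$.

Consider the core unit $i$ with the largest $\pi^i$, so that $\pi^i\ge1/K$. Either $u^i\ge t/2$, or Eq.~(\ref{balance}) gives $\pi^j\ge t/(2K)$ throughout $C$. In both cases $\sum_j\pi^ju^j\ge tu/(2K)$. Every core row also satisfies $\sum_j(w^{ij}-t)_+\ge u^i$. The first term of $\Psi$ therefore contributes at most $-t^2u/K+N^2/\beta$ to $\dot G_0$. The other three contribute at most $2\alpha$, $2N\Gamma\theta$ and $4\gamma$. If $u\le u_0$, then all $\lambda^j=1$, and these bounds improve to $0$, $0$ and $4\gamma u$. The three together are thus at most $4\alpha u/u_0$, and
\begin{equation}
\dot G_0\le-t^2u/(2K)+N^2/\beta .
\end{equation}

For a peripheral unit, the term $\Psi(0,\lambda^p)$ cancels, leaving
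\[
\dot G_p=\sum_j(w^{pj}-1/K)\Psi(w^{pj},\lambda^j).
\]
Since $\Psi(w,1)+\gamma w$ is nonincreasing, $\sum_p\dot G_p\le-\gamma u'$ when $u\le u_0$. By boundedness, $\sum_p\dot G_p\le-\gamma u'+O(u)$ in general. Hence, for a large $A$ independent of $\beta$, the function $G_C=AG_0+\gamma^{-1}\sum_pG_p$ obeys
\begin{equation}
\dot G_C\le-(u+u')+AN^2/\beta .
\end{equation}

At $u=u'=0$, links with two, one and no ends in $C$ have velocities $2\gamma(1-t)$, $\gamma(1-1/K)$ and $0$. Since $t\le1/2$, each exceeds the next by at least $\gamma/K$. Now $\dot Y_C$ is a weighted mean of the differences $r^{ij}-r^{ip}$. By continuity and boundedness, $\dot Y_C\ge3\gamma/(4K)-A'(u+u')$ for some $A'>0$ independent of $\beta$. Put $U_C=Y_C-A'G_C\le Y_C$. We fix $\beta$ large, restore the true weights, and then fix a large $R>0$. Whenever $Y_C\ge R$, we obtain
\begin{equation}
\dot U_C\ge\frac{\gamma}{2K},\qquad \dot G_C\le-\Delta_C^2+\frac{\epsilon^3}{3}. \label{local}
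\end{equation}

Second, we build a random unit with this velocity. Such a unit has a finite set of positions in $[0,1]$. Its next position is drawn, independently of the other units, from a distribution $Q(y)$ that is Lipschitz in $y$. With Eq.~(\ref{L}), this defines a Markov chain on states $z=(x,L)$, with transition operator $\mathcal P$. We call a state \emph{regular} if every $x^i$ is one of the positions. All states are regular after one step. For any given $\epsilon'>0$, we want two properties to hold from all regular states.

(D) There are $T$ and $\sigma>0$ such that the mean change $\mathcal DU=E\,U(L_T)-U(L)$ satisfies $|\mathcal DU-\sigma\dot U|\le\sigma\epsilon'$ for $U=H,G_C,U_C$ and every $C$.

(E) There are $n_1$ and $\ell>0$ with the following property. Call a step an excursion of $j$ if it lowers the links of $j$ by $\ell$ and leaves the others unchanged, each up to an error $\epsilon'\ell$. Any given finite sequence of excursions occurs just after step $n_1$ with probability bounded below uniformly in the starting state.

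For (D), it suffices to study frozen weights. Suppose that the positions lie in an interval of length $d$, and that for frozen $w$ and $n\ge n_0$,
\begin{equation}
E|x^i_n-x^j_n|=d\,[D-\sigma_0(r^{ij}+\text{error})]. \label{frozen}
\end{equation}
Here $D$ and $\sigma_0>0$ are constants, and the error is sufficiently small, uniformly in $w$ and the regular starting state. Fix $T\gg n_0/(\sigma_0\epsilon')$. In $T$ steps, $L$ and $w$ move by $O(\kappa d)$, and in the constructions below so do the transition probabilities. Our functions $U$ have bounded first and second derivatives, and are unchanged by a common shift of all links, so $D$ drops out. Taylor's formula gives (D) with $\sigma=\kappa dT\sigma_0$ when $\kappa d$ is small.

To obtain Eq.~(\ref{frozen}), write
\begin{equation}
\Psi(w,\lambda)=\psi_+(w)+\lambda[\psi_-(w)+\psi_0],
\end{equation}
where $\psi_\pm$ are Lipschitz, $\psi_\pm(0)=0$ and $\psi_0\ge0$. A positive factor can be absorbed in $\sigma_0$, so we may assume $|\psi_\pm|\le1$.

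In setting (A) we use a spiking unit. We work in the coordinate $\xi=(2x-1)/d$ and rescale $y$ in the same way. The positions are $0$, $\pm\nu$ and $\pm1$, where $0<\nu<1/2-c$. For small $q$, the rest law gives $(-\nu,0,\nu)$ the probabilities $(q,1-2q,q)$. For $|y|\le c+\nu$, let $Q_0(y)$ give them the probabilities $(q-qe,1-2q,q+qe)$, where
\[
e=\psi_\pm\bigl((|y|-\nu)_+/c\bigr)\quad\text{for }\pm y\ge0 .
\]
For $|y|\ge1-c-\nu$, let $Q_0(y)$ be the point mass at $\nu$, and interpolate linearly in between. Next let $\phi(y)=\chi(y/c\nu)$ on $[0,c\nu]$, let $\phi$ fall linearly to $0$ at $(1-c)\nu$, and let it vanish elsewhere. For independent resting units, counting the configurations with one nonzero unit gives
\[
E\phi(y^j)=q\tilde\lambda^j/t,\qquad\tilde\lambda^j=\lambda^j+O(q).
\]
The unit $Q(y)$ jumps to $1$, $-1$, $\nu$ and $0$ with probabilities
\[
\eta q/t,\qquad\eta\phi(y),\qquad\eta\,\Xi\,[1-\phi(y)],\qquad\eta^2,
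\]
and otherwise follows $Q_0(y)$. Here $\eta$ is small and $\Xi$ is chosen below.

For frozen weights, expand $\mathcal P=\mathcal P_0+\eta\mathcal P_1+O(\eta^2)$. Two steps of $\mathcal P_0$ bring any state to independent rest, so $\Pi=\mathcal P_0^2$ is the average over that law. Since $\mathcal P_1$ annihilates constants,
\begin{equation}
\mathcal P^4g=\Pi g+\eta\,\Pi\mathcal P_1(g+\mathcal P_0g)+O(\eta^2). \label{expand}
\end{equation}
Take $g=|\xi^i-\xi^j|$, for which $\Pi g=D_0=4q(1-q)\nu$, and put $D_1=\nu-D_0>0$. Equation (\ref{expand}) tells us to add, for each single jump from rest, its mean probability times the excess of $Eg$ over $D_0$ on arrival and one step later.

A jump of $j$ to $\nu$ has excess $D_1$ and then $0$. A jump of $j$ to $\pm1$ has excess $1-D_0$ on arrival. One step later $\xi^j=\nu$, while unit $i$ has $e=\psi_\pm(w^{ij})+O(\nu)$, so the excess is $D_1-2q\nu e$. A jump of a third unit to $\nu$ has no effect. Its jumps to $\pm1$ have mean probability $O(\eta q)$ and excess $O(\nu q^2)$, because the terms linear in $e$ vanish by the symmetry of the rest law. We choose
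\[
\Xi D_1=1-D_0+D_1+2q\nu\psi_0 .
\]
The jumps of $j$ then contribute a constant minus $(2\eta q^2\nu/t)[\Psi(w^{ij},\tilde\lambda^j)+O(\nu)]$. Adding those of $i$ and of the third units, we find
\[
\mathcal P^4g=\text{const}-\frac{2\eta q^2\nu}{t}\bigl[r^{ij}+O(\nu+q)\bigr]+O(\eta^2).
\]
We take $\nu$ and $q$ small, then $\eta$, and finally $d$. This proves Eq.~(\ref{frozen}) with $n_0=4$, and hence (D). Property (E) holds because, from any state, the configuration with one given unit at $1$ and the rest at $0$ has probability bounded below.

In setting (B) we let the unit follow $f_0$ and hide a memory in the fine digits of its position. Divide $[0,1]$ into short equal cells. A free jump takes a cell midpoint $X$ to a uniformly chosen midpoint within $\epsilon/4$ of $f_0(X)$. Free jumps can follow any orbit of $f_0$ with room to spare, so every cell leads to every cell that meets $J$. The midpoint $X_*$ of a cell containing a fixed point in $J$ can also jump to itself.

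From a cell $I$ with $\mu(I)>0$, let the unit make a free jump with a small probability. Otherwise it moves to the cell $I'$ with Ulam's probability $\mu(I\cap f_0^{-1}I')/\mu(I)$. From the other cells it always jumps freely. This chain has a single closed class, which is aperiodic, and a stationary law $\bar\mu$ of positive variance. As the small probability tends to zero, $\bar\mu$ tends to the cell masses of $\mu$, which by ergodicity form the only stationary law of the limiting chain. We may therefore take $\bar\mu$ as close to $\mu$ as we wish.

Consider for now $m$ independent samples $X_l=(X^1_l,\dots,X^N_l)$ of $\bar\mu^{\otimes N}$, with inputs $h^i_l=\sum_jw^{ij}X^j_l$. The $k$th cumulant of $h^i_l$ is that of $\bar\mu$ multiplied by $\sum_j(w^{ij})^k$. Infinitely many cumulants of $\bar\mu$ are nonzero, since its cumulant generating function grows at most linearly and is not affine. The corresponding power sums determine row $i$ up to order. By the Stone--Weierstrass theorem, $\lambda^i$ is uniformly close to a polynomial in the moments of $h^i_l$. Replacing each factor by a power of a separate sample gives a polynomial $\hat\lambda^i$ in the inputs whose mean is close to $\lambda^i$.

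Approximate $\psi_\pm(w)$ uniformly by polynomials $\sum_{k\ge1}a^\pm_kw^k$. Let $\bar X$ be the mean of $\bar\mu$. Using samples not used in $\hat\lambda^i$, define
\begin{gather*}
I^i_k=\prod_{l\le k}\frac{h^i_l-\bar X}{\operatorname{Var}X},\qquad O^i_k=\prod_{l\le k}(X^i_l-\bar X),\\
S^i=\sum_k\bigl[\Omega^{-1}I^i_k+\Omega(a^+_k+a^-_k\hat\lambda^i)O^i_k\bigr].
\end{gather*}
For $i\ne j$ we have $E\,O^i_kO^j_{k'}=0$, while $E\,I^i_kO^j_{k'}$ equals $(w^{ij})^k$ if $k=k'$ and vanishes otherwise. For large $\Omega$, the quantity
\[
\hat r^{ij}=E\bigl[S^iS^j+\psi_0(\hat\lambda^i+\hat\lambda^j)\bigr]
\]
is thus uniformly close to $r^{ij}$. Given the samples, let each unit independently draw $\zeta^i\in\{-1,0,1\}$ with mean $\eta S^i$ and mean square $1/2-2\eta^2\psi_0\hat\lambda^i$. On these three values, $|\zeta-\zeta'|=\zeta^2+\zeta'^2-\zeta^2\zeta'^2-\zeta\zeta'$. Hence
\begin{equation}
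E|\zeta^i-\zeta^j|=3/4-\eta^2\hat r^{ij}+O(\eta^4). \label{kick}
\end{equation}

We fix a small $\eta$ and define the actual unit. It runs its own copy $X_n$ of the chain and sits at $X_n+\nu\zeta_n$. It draws $\zeta_n$ using as samples its own $X$ and its actual input $h$ at times $n-\tau,\dots,n-m\tau$. Each input is stored after unbiased random rounding to a neighboring point of a fine mesh. The unit then has finitely many internal states, and we make their positions distinct by tiny further offsets. If $2\nu$ is less than the cell length, then up to these offsets
\begin{align*}
|x^i-x^j|={}&|X^i-X^j|+\nu(\zeta^i-\zeta^j)\operatorname{sgn}(X^i-X^j)\\
&+\nu|\zeta^i-\zeta^j|\,1_{X^i=X^j}.
\end{align*}

For large $\tau$ and $n$, and small $\nu$ and mesh, the samples have nearly the law assumed above and are nearly independent of $X_n$. The mean of the second term is then $o(\nu)$, by symmetry. That of the third is $\nu\sum_X\bar\mu(X)^2$ times Eq.~(\ref{kick}), up to $o(\nu)$. The mean of the first tends to a constant as $n\to\infty$. Choosing the offsets and $n_0$ last gives Eq.~(\ref{frozen}) with $d=1$, and hence (D) for small $\delta$. For (E), bring all chains to $X_*$, keep them there, and let one unit at a time draw $\zeta=1$ while the others draw $0$.

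It remains to express this rule through $y$ alone. For small $c$, the intervals $(1-c)x+[0,c]$ belonging to different positions $x$ are disjoint. On them $y$ determines both the internal state and the input $h$, which defines $Q(y)$. We interpolate linearly between these intervals and keep $Q$ constant beyond them. If the cells are short, $Q(y)$ is supported within $\epsilon/2$ of $f_0(y)$ for every $y$.

Third, we remove the randomness. Imitating a stochastic rule by coupled expanding maps is an idea of Gielis and MacKay and of Bardet and Keller \cite{imitate}, and chaotic fast variables with feedback are treated in Ref.~\cite{averaging}. Here we need a statement for infinite time and unbounded $L$, which we prove by a volume estimate of large deviation type \cite{Young}.

Let $F_*(y,v)$, $0\le v\le1$, be the quantile function of $Q(y)$. Smoothing it, and mixing it with a small multiple of $v$, gives a smooth function $F(y,v)\in[0,1]$ with $\partial_vF>0$ and with $\sup_y\int|F-F_*|\,dv$ as small as we like. In setting (B) we keep $|F-f_0|\le\epsilon$. In setting (A) we also arrange $F(y,0)=0$ and $F(y,1)=1$. For a large integer $M$, our map is
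\begin{equation}
f(y)=F\bigl(y,\Lambda(My)\bigr),\quad\Lambda(x)=\operatorname{dist}(x,2\mathbb Z). \label{map}
\end{equation}
It has $M$ monotone laps with slopes of order $M$. Let $\mathcal P_F$ be the transition operator when each unit moves to $F(y,v)$ with an independent uniform $v$. We claim that, for every bounded Lipschitz function $g(z)$ and almost every $x_0$, the deterministic orbit satisfies
\begin{equation}
\limsup_n|\langle g-\mathcal P_Fg\rangle_n|=O(M^{-1/2}). \label{transfer}
\end{equation}

A cylinder $Z$ of depth $n$ is the set of $x_0$ for which all $y^i_0,\dots,y^i_{n-1}$ lie in prescribed laps. Put $v_0=x_0$ and $v^i_n=\Lambda(My^i_{n-1})$. The differences between two orbits in $Z$ satisfy, in the maximum norm and for $k<n$,
\begin{gather*}
|\Delta y_k|\ge(1-2c)|\Delta x_k|-|\Delta L_k|,\\
|\Delta x_{k+1}|\ge c_2M|\Delta y_k|,\\
|\Delta L_{k+1}|\le|\Delta L_k|+c_3|\Delta x_k| .
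\end{gather*}
Here and below the constants are independent of $n$ and $M$. By induction, $|\Delta L_k|=O(1/M)|\Delta x_k|$, and $|\Delta x_k|$ grows by a factor of order $M$ at each step. This proves the stretching in (iv). It also shows that $x_0\mapsto v_n$ is injective on $Z$, and that $L_n$ and $y_{n-1}$ are functions of $v_n$ there with Lipschitz constants $O(1/M)$.

Freeze $L_n$ and $y_{n-1}$ at their values $L_Z$ and $y_Z$ at one point of $Z$. Let $F_Z(v)$ have components $F(y^i_Z,v^i)$, with $F_Z(v)=v$ at depth zero, and put
\[
\Phi_Z(v)=[1-c+c\,w(L_Z)]F_Z(v).
\]
Since $c<1/2$, this extends to a diffeomorphism of $\mathbb R^N$ with uniform bounds on its first two derivatives and on the derivative of its inverse. On $Z$, the difference $y_n-\Phi_Z(v_n)$ has size and Lipschitz constant $O(1/M)$.

Each nonempty subcylinder $Z'$ of depth $n+1$ confines $y_n$ to a cube of side $1/M$. Let $B_{Z'}$ be the preimage of this cube under $\Phi_Z$. The Jacobian of $v_n\mapsto v_{n+1}$ is at least $e^{-c_4/M}/|B_{Z'}|$ almost everywhere on $Z'$. Hence nested cylinders $Z_1\supset\dots\supset Z_n$ have volumes
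\begin{equation}
|Z_n|\le e^{c_4n/M}\prod_{k=1}^n|B_{Z_k}|. \label{volume}
\end{equation}

For fixed $Z$, the sets $B_{Z'}$ are disjoint, and each lies within $O(1/M)$ of every value of $v_n$ on $Z'$. Moreover, $W_n=g(z_n)-\mathcal P_Fg(z_{n-1})$ differs by $O(1/M)$ from
\[
g(F_Z(v_n),L_Z)-\int_{[0,1]^N} g(F_Z(v),L_Z)\,dv,
\]
which is a bounded Lipschitz function of $v_n$ with zero mean. Comparing the sum with an integral gives, for $|\vartheta|\le1$,
\[
\sum_{Z'\subset Z}|B_{Z'}|\sup_{Z'}e^{\vartheta W_n}\le1+O(\vartheta^2+1/M).
\]
This also holds at depth zero with $W_0=0$. Using Eq.~(\ref{volume}) and summing from the deepest level upward,
\[
\int\exp\Bigl(\vartheta\sum_{k<n}W_k\Bigr)dx_0\le e^{c_5n(\vartheta^2+1/M)} .
\]
With $\vartheta=\pm M^{-1/2}$, the set where $|\sum_{k<n}W_k|>3c_5nM^{-1/2}$ has volume at most $2e^{-c_5n}$. The Borel--Cantelli lemma proves Eq.~(\ref{transfer}).

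Finally, we combine the estimates. We fix a small $\epsilon'\le\min(b,\gamma/4K,\epsilon^3/3)$ and a random unit with (D) and (E). From now on, $o(1)$ denotes a quantity whose upper limit in absolute value, as $n\to\infty$, is bounded almost everywhere by a constant that we can make arbitrarily small by choosing $F$ and then $M$. Only finitely many functions $g$ occur, so one choice serves for all.

Since $\mathcal P_Fg$ is uniformly close to $\mathcal Pg$, and $\mathcal P$ preserves bounded Lipschitz functions, Eq.~(\ref{transfer}) gives $\langle\mathcal P^kg\rangle_n=\langle g\rangle_n+o(1)$ for fixed $k$. This has two consequences. If $g\ge0$ on regular states, then $\mathcal Pg\ge0$ everywhere, so $\langle g\rangle_n\ge o(1)$. Also, applying it to the one-step increment of a Lipschitz function $U(L)$ gives
\begin{equation}
\langle\mathcal DU\rangle_n=T\,U(L_n)/n+o(1). \label{telescope}
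\end{equation}

Put $V=(\max_CU_C-R)_+$ and $V_1=\min(V,1)$. Where $V=0$, clearly $\mathcal DV\ge0$. Where $V>0$, the maximizing $C$ has $Y_C>R$ and $\mathcal DV\ge\mathcal DU_C$. By Eq.~(\ref{local}) and (D), all regular states satisfy
\begin{equation}
\mathcal DV\ge\frac{\sigma\gamma}{4K}V_1. \label{growth}
\end{equation}

On $\mathcal N$, let $C$ be the $K$ units in its definition. Every ratio $w^{ik}/w^{ij}$ with $j\in C\setminus\{i\}$ is at most $2/\theta$, so $U_C$ is bounded below by a constant. Now let each unit outside $C$ make one excursion. Apart from errors, this raises $Y_C$ by $\ell$ and leaves $G_C$ unchanged. For small $\epsilon'$ it raises $U_C$ by at least $\ell/2$. Repeating it a fixed number of times, we see from (E) that $\mathcal P^{T'}V_1$ has a positive lower bound on the regular states in $\mathcal N$, for some $T'$. Together with Eq.~(\ref{global}) and (D), this gives a constant $c_6$ such that
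\[
\mathcal DH\le-2\sigma b+c_6\,\mathcal P^{T'}V_1
\]
on all regular states.

We average this inequality along the orbit. Since $H\ge0$, Eq.~(\ref{telescope}) yields $\langle V_1\rangle_n\ge2\sigma b/c_6+o(1)$. Averaging Eq.~(\ref{growth}) then gives
\begin{equation}
\frac{V(L_n)}{n}\ge\frac{\sigma^2\gamma b}{2KTc_6}+o(1).
\end{equation}
The constant on the right does not depend on $F$ or $M$. Thus, for some $\rho>0$ and almost every orbit, at each large $n$ some $C$ has $Y_C\ge\rho n$. Two different sets cannot both have $Y>0$, because a third unit would have to prefer a member of $C\setminus C'$ to a member of $C'\setminus C$ and conversely. Since $Y_C$ changes by a bounded amount per step, $C$ is eventually constant. This proves (i).

For this $C$, Eq.~(\ref{local}) and (D) give, on regular states,
\[
\mathcal DG_C\le\sigma(2\epsilon^3/3-\Delta_C^2)+c_7\min\{1,(R+1-Y_C)_+\}.
\]
The last term eventually vanishes along the orbit, and $G_C\ge0$. Hence $\limsup_n\langle\Delta_C^2\rangle_n\le\epsilon^3$, which proves (ii).

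An excursion of $j$ requires $|x^i-x^j|$ to exceed a positive constant. It also lowers $\log[w^{ij}/(1-w^{ij})]$ by at least $\ell/2$. By (E), $\mathcal P^{n_1}|x^i-x^j|$ is bounded below on regular states. Likewise, $\mathcal P^{n_1}$ applied to the absolute one-step change of $w^{ij}$ is at least a constant times $w^{ij}(1-w^{ij})$. Averaging, and using (ii), proves (iii) and (iv) after reducing $\rho$. In setting (B), $\mathcal P^kg$ is close to $\int g\,d\mu^{\otimes N}$ for large $k$ and every 1-Lipschitz $g(x)$. A finite net of such functions gives (v).

For the map without a core, we repeat the second and third steps with $\Psi=-w$ and $H=U^+-U^0$. Then $\dot U^0=-2s$, and Eq.~(\ref{top}) gives
\[
\dot H=-2\sum_{i\ne j}\pi^i(w^{ij}-s)^2\le-\frac{s^2}{2N}\max_{i\ne j}(w^{ij}-s)^2 .
\]
The inequality follows as before: either the row with the largest $\pi^i$ deviates from $s$ by at least $s/2$, or all $\pi^j\ge s/(2N)$. By (D) and Eq.~(\ref{telescope}), the time average of $\max(w^{ij}-s)^2$ can be made smaller than $\epsilon^3$. The proofs of (iv) and (v) are unchanged. This completes the proof of the theorem.

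The equations are symmetric, so each set of $K$ units becomes the core with the same probability. In setting (A) we can also show that the feedback from the weights to the units is essential, as was found numerically in Ref.~\cite{IK}. Keep $f$ but set $c=0$. An expanding map with finitely many smooth laps onto $[0,1]$ has a mixing invariant probability equivalent to Lebesgue measure \cite{AF}, so the $N$ units are jointly ergodic. Starting the orbit one step later changes $L$ by a bounded amount. The event that all weights leaving a given unit tend to zero is therefore invariant, and has probability $0$ or $1$. This probability is the same for all units, and normalization excludes $1$. Thus almost surely no unit becomes permanently peripheral.

In summary, we have proved that the Hebbian rule of Ito and Kaneko can divide identical, desynchronized chaotic units into a core and a periphery for all time. The division occurs from almost every initial state, and the core can have any size compatible with lasting activity. At weak coupling and plasticity, every chaotic map in our sense is uniformly close both to a map that forms such a core and to one that forms none.

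The result has limits. Our maps are constructed for the purpose and depend on the parameters. They have many laps, and they approximate $f_0$ in value but not in slope. In setting (A) the units spend most of their time in a narrow interval. The rate $\rho$ may be very small and the waiting time very long. We have not decided whether the core of the unperturbed logistic network is permanent, and the second part of the theorem shows that uniform approximation alone cannot decide this. A proof for that network, or for realistic neurons, might instead estimate the mean distances in Eq.~(\ref{frozen}) and look for inequalities like Eqs.~(\ref{global}) and (\ref{local}).

\end{document}
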